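\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}_{q,m}^{\alpha,M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{\bf A short proof of the lattice point estimates\\
on step-two nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}
We give a short proof of Mao's discrepancy estimates for lattice points in the
balls of the homogeneous norms
$\mathcal N_{\alpha,M}(x,t)=(|M_1x|^\alpha+|M_2t|^{\alpha/2})^{1/\alpha}$
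on a step-two nilpotent Lie group $\R^q\times\R^m$. Counting trivially in the
central variable leaves a Riemann sum of one radial function on $\R^q$, which we
estimate on dyadic shells. The only tools are Poisson's formula and the Fourier
decay of the Euclidean sphere. All five cases of Mao's main theorem follow from
one stronger bound, valid for every $\alpha>0$: the relative discrepancy is
$O(R^{-2})$ for $\alpha\le 2mq$, apart from a factor $\log R$ when
$(q,\alpha)=(2,4m)$, and it is $O(R^{-2q(1+2m/\alpha)/(q+1)})$ for
$\alpha>2mq$. As a byproduct, the bound $R^{-2}$, conjectured to be optimal for
$\alpha=2$ and $m\ge2$, is improved to $R^{-4m/(m+1)}$.

\tableofcontents

\section{Introduction}\label{intro}

The classical lattice point problem asks how well the volume of a large ball in
$\R^n$ approximates the number of lattice points in it. For a ball of radius
$R$, Gauss's packing argument gives the error $O(R^{n-1})$. Landau \cite{Lan}
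lowered this to $O(R^{n-2n/(n+1)})$ for every lattice, and Hlawka \cite{Hla}
extended Landau's bound to smooth convex bodies of positive curvature. The later
history is surveyed in \cite{IKKN}.

On the Heisenberg group $\HH^d\cong\R^{2d}\times\R$ the problem was first
studied by Garg, Nevo and Taylor \cite{GNT}, who counted integer points in the
balls $\{|x|^\alpha+A|t|^{\alpha/2}\le R^\alpha\}$. Among their error bounds are
$O(R^{2d})$ when $\alpha=2$ or $d\ge3$, $O(R^4\log^{2/3}R)$ when $d=2$, and
$O(R^2\log R)$ when $d=1$ and $2<\alpha\le4$. For the Cygan--Kor\'anyi ball
($\alpha=4$, $A=1$), Gath showed that the exponent $2$ is optimal when $d=1$
\cite{Gat1}, and obtained a power saving when $d\ge3$ \cite{Gat2}. Mao and Yang
\cite{MY} enlarged this saving for $d\ge4$.

In May 2026, Mao \cite{Mao} extended the theory to step-two groups with layers
of arbitrary dimensions, and improved several of the bounds in \cite{GNT}. The
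proof rests on a long analysis of oscillatory integrals containing two Bessel
functions. In this paper we show that this analysis can be dispensed with, and
that the shorter argument gives better estimates. Numbered references to
\cite{Mao} are to the version of May 2026.

\subsection{Notation}

We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$, and $f\sim g$ if
$f\lesssim g\lesssim f$. The symbol $\one\{E\}$ is $1$ or $0$ according as the
condition $E$ holds or fails. The unit ball of $\R^n$ has volume $\omega_n$. A
lattice $\Lambda\subset\R^n$ always has full rank; its covolume is
$\det\Lambda$ and its dual is $\Lambda^*$. The Fourier transform is
$\widehat G(\xi)=\int G(x)e^{-2\pi i x\cdot\xi}\,dx$.

\subsection{Step-two nilpotent Lie groups}

We keep the setting of \cite{Mao}. A connected, simply connected step-two
nilpotent Lie group is identified with $\R^q\times\R^m$, where $q\ge2$, $m\ge1$
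and the second factor is central. Haar measure is Lebesgue measure, the
dilations are $(x,t)\mapsto(rx,r^2t)$, and the homogeneous dimension is
$Q=q+2m$. Fix $\alpha>0$ and invertible real matrices $M=\diag(M_1,M_2)$ and
$L=\diag(L_1,L_2)$, with blocks of orders $q$ and $m$. Put
\[
B_R^{\alpha,M}=\{(x,t):|M_1x|^\alpha+|M_2t|^{\alpha/2}\le R^\alpha\},
\qquad \Gamma_L=L\Z^{q+m}.
\]
The group law will play no role, so $\Gamma_L$ need not be a subgroup.

\subsection{Main results}

The \emph{relative discrepancy} is
\[
\cP(R)=\left|\frac{|\det L|\;\#(\Gamma_L\cap B_R^{\alpha,M})}
{\vol(B_1^{\alpha,M})\,R^Q}-1\right|.
\]
In both theorems below, the implicit constants depend only on $q,m,\alpha,M,L$.

\begin{theorem}\label{thm1}
Let $\alpha>0$, $\beta=2m/\alpha$ and $R\ge10$. Then
\[
\cP(R)\lesssim R^{-\min\left\{2,\ \frac{2q(1+\beta)}{q+1}\right\}}
(\log R)^{\one\{q=2,\ \alpha=4m\}}.
\]
The minimum equals $2$ exactly when $\alpha\le 2mq$.
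\end{theorem}

\begin{remark}\label{rem1}
(1) Theorem \ref{thm1} contains Mao's main theorem \cite[Theorem 1.2]{Mao}. The
latter asserts that $\cP(R)\lesssim R^{-\gamma_1}\log^{\gamma_2}R$ for
$\alpha\ge1$ in the following cases, where $\sigma=1/3$ if $1<\alpha<2$ and
$\sigma=1/2$ otherwise.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
 & range & $\gamma_1$ & $\gamma_2$\\ \hline
(i) & $3-m\le\alpha\le\frac q2+1$ & $\min\{2\beta+1,m+2\sigma,2\}$ & $0$\\
(ii) & $\alpha>\frac q2+1$, $q\le2\beta+1$ & $2$ &
 $\frac2Q\one\{q<2\beta+1,\,m=1\}$\\
 & & & $\quad+\,\one\{q=2\beta+1=2\}$\\
(iii) & $\alpha>\frac q2+1$, $q>2\beta+1$ & $\min\{\frac{2q}{q+1-2\beta},2\}$ &
 $\frac2Q\one\{\alpha\le4m,\,m=1\}$\\
(iv) & $\alpha=m=1$ & $2$ & $\frac2{q+2}$\\
(v) & $1<\alpha<2$, $m=1$ & $\frac{6q+14}{3q+10}$ & $0$
\end{tabular}
\end{center}
Since $\gamma_1\le2$ and $\gamma_2\ge0$ throughout, there is nothing to check
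when Theorem \ref{thm1} gives $R^{-2}$. If $(q,\alpha)=(2,4m)$, only (ii)
applies, and both bounds are $R^{-2}\log R$. If $\alpha>2mq$, then
$2\beta+1<2\le q$ and only (iii) applies. Our exponent is then strictly larger
than $\gamma_1$, because
\[
(1+\beta)(q+1-2\beta)-(q+1)=\beta(q-1-2\beta)>0.
\]

(2) On $\HH^1$ the absolute error is now $O(R^2)$ for all $0<\alpha<4$, where
\cite{Mao} has, for example, $O(R^{19/8})$ for $1<\alpha<2$. On $\HH^2$ it is
$O(R^4)$ for all $0<\alpha\le8$. The case $\alpha=4$ of the last bound is
already recorded in \cite{MY}, where it is credited to Mao.
\end{remark}

When $m\ge2$, the same argument goes beyond $R^{-2}$.

\begin{theorem}\label{thm2}
Let $0<\alpha\le2$, $m\ge2$ and $R\ge10$. Then
\[
\cP(R)\lesssim R^{-\min\left\{\frac{4m}{m+1},\ q+\alpha\right\}}.
\]
\end{theorem}

\begin{remark}\label{rem2}
(1) This contains \cite[Theorem 1.4]{Mao}, which gives the exponent
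$\gamma=2Q\alpha/(Q+2\alpha-3+\one\{m=2\})$ for $\alpha\le1$ and $m\ge2$.
Indeed, our exponent is at least $\min\{8/3,2+\alpha\}$. If $m=2$, then
$\gamma\le2$. If $m\ge3$, then $Q\ge8$, and so
$\gamma\le16\alpha/(5+2\alpha)\le\min\{16/7,2+\alpha\}$.

(2) For $\alpha=2$, $m=1$ and rational $ML$, the bound $R^{-2}$ is optimal. It
is conjectured in \cite[Remark 1.3(2)]{Mao} that it remains optimal for $m\ge2$.
Theorem \ref{thm2} gives $O(R^{-4m/(m+1)})$, so the conjecture fails for every
$m\ge2$.
\end{remark}

\subsection{Method and outline of this paper}

In \cite{Mao}, as in the first method of \cite{GNT}, Poisson's formula is
applied in all $q+m$ variables, and most of the work goes into the Fourier
transform of $B_1^{\alpha,M}$. However, no bound in Remark \ref{rem1}(1) is
smaller than $R^{-2}$. The fibres of $B_R^{\alpha,M}$ over fixed $x$ are
ellipsoids at scale $R^2$, so Gauss's trivial estimate already counts them with
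this relative accuracy. What remains is a Riemann sum for the radial function
$(1-|x|^\alpha)_+^{2m/\alpha}$ on $\R^q$. We cut this function into smooth
pieces on dyadic shells. Every power of the Laplacian keeps a piece radial, so
the Fourier decay of the sphere suffices to estimate it. We need no phase
analysis, no expansion or recursion for Bessel functions, and no subadditivity
of the norm.

The ingredients are classical. Slicing with $t$ fixed is the second method of
\cite{GNT}, and is reused in \cite[\S3.3]{Mao}. For the Cygan--Kor\'anyi norm,
Gath \cite{Gat2} uses slicing to pass to weighted Euclidean counts. Poisson's
formula is applied to volumes of slices of Euclidean balls in
\cite[Lemma 7]{Kel}. For $\alpha=2$, Lemma \ref{lem2} below is the estimate for
Riesz means of the lattice remainder given by Landau's method; cf.\
\cite{Lan,Jar}. The dyadic decomposition is the usual one for Bochner--Riesz
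multipliers. Our contribution is the observation that these devices, with the
central variable summed first, prove the whole theorem.

Section \ref{prelim} lists three textbook facts and states two lemmas. The
theorems are deduced in Section \ref{proofs}, and the lemmas are proved in
Section \ref{lemmas}.

\section{Preliminaries}\label{prelim}

Fix a lattice $\Lambda\subset\R^n$. For $R>0$ and a bounded measurable function
$G$ of compact support, write
\[
D_R(G)=\frac{\det\Lambda}{R^n}\sum_{x\in\Lambda}G(x/R)-\int_{\R^n}G ,
\qquad\text{and put}\quad a=\frac{n-1}{2}.
\]
We use the following facts.
\begin{itemize}
\item Gauss's estimate: for $n\ge1$ and all $T\ge0$,
\begin{equation}\label{gauss}
\det\Lambda\cdot\#\{x\in\Lambda:|x|\le T\}=\omega_nT^n+O\big((1+T)^{n-1}\big).
\end{equation}
Indeed, if a fundamental cell has diameter $c$, the cells attached to the
counted points cover $\{|x|\le T-c\}$ and lie in $\{|x|\le T+c\}$.

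\item Poisson's formula \cite[Ch.~VII, \S2]{SW}: for $G\in C_c^\infty(\R^n)$,
\begin{equation}\label{poisson}
D_R(G)=\sum_{\xi\in\Lambda^*\setminus\{0\}}\widehat G(R\xi).
\end{equation}

\item The Fourier decay of the surface measure $\mu$ of the unit sphere
\cite[Ch.~VIII, \S3]{Ste}: for $n\ge2$ and $\xi\ne0$,
\begin{equation}\label{sphere}
|\widehat\mu(\xi)|\lesssim|\xi|^{-a}.
\end{equation}
\end{itemize}

The first lemma treats one smooth shell, and the second is obtained by summing
over shells.

\begin{lemma}\label{lem1}
Let $n\ge2$, $A>0$ and $0<h\le r$. Suppose that $G\in C_c^\infty(\R^n)$ is
radial, is supported in $\{r-h\le|x|\le r+h\}$, and satisfies
$|\Delta^kG|\le C_kAh^{-2k}$ for all integers $k\ge0$. Then, for all $R,N>0$,
\[
R^n|D_R(G)|\lesssim A\,(r/h)^{a}\,(1+Rh)^{-N},
\]
with a constant depending only on $\Lambda$, $N$ and the $C_k$.
\end{lemma}

\begin{lemma}\label{lem2}
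Let $n\ge2$, $\alpha>0$ and $\beta\ge0$. Put $F(x)=(1-|x|^\alpha)^\beta$ for
$|x|\le1$ (with $0^0=1$) and $F(x)=0$ for $|x|>1$. Then, for $R\ge2$,
\[
|D_R(F)|\lesssim R^{-n-\alpha}+\cE_{n,\beta}(R),\qquad
\cE_{n,\beta}(R)=
\begin{cases}
R^{-\frac{2n(1+\beta)}{n+1}}, & \beta<a,\\
R^{-n}\log R, & \beta=a,\\
R^{-n-(\beta-a)}, & \beta>a,
\end{cases}
\]
with a constant depending only on $\Lambda,\alpha,\beta$.
\end{lemma}

\section{Proof of main results}\label{proofs}

Put $\Lambda_1=M_1L_1\Z^q$ and $\Lambda_2=M_2L_2\Z^m$. Let $F$ and $D_R$ be as
in Section \ref{prelim}, with $n=q$, $\Lambda=\Lambda_1$ and $\beta=2m/\alpha$.
The matrix $M$ maps $\Gamma_L$ onto $\Lambda_1\times\Lambda_2$, and it maps
$B_R^{\alpha,M}$ onto
\[
\{(x,t):|x|\le R,\ |t|\le T_x\},\qquad T_x=(R^\alpha-|x|^\alpha)^{2/\alpha}.
\]
Here $T_x\le R^2$ and $T_x^m=R^{2m}F(x/R)$. In particular,
$|\det M|\vol(B_1^{\alpha,M})=\omega_m\int F$.

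\subsection{Proof of Theorem \ref{thm1}}

There are $O(R^q)$ points $x\in\Lambda_1$ with $|x|\le R$. For each of them,
count the points $t\in\Lambda_2$ with $|t|\le T_x$ by \eqref{gauss}. This gives
\begin{equation}\label{slice}
\det\Lambda_2\cdot\#(\Gamma_L\cap B_R^{\alpha,M})
=\omega_mR^{2m}\sum_{x\in\Lambda_1}F(x/R)+O\big(R^q\,R^{2(m-1)}\big).
\end{equation}
Multiply by $R^{-Q}\det\Lambda_1$ and divide by $\omega_m\int F$. Since
$\det\Lambda_1\det\Lambda_2=|\det M||\det L|$, we obtain
\begin{equation}\label{reduction}
\cP(R)\lesssim R^{-2}+|D_R(F)|\lesssim R^{-2}+\cE_{q,\beta}(R),
\end{equation}
where the second inequality uses Lemma \ref{lem2} and $q\ge2$. If
$\beta<(q-1)/2$, this is the required bound. If $\beta\ge(q-1)/2$, then
$\cE_{q,\beta}(R)\lesssim R^{-2}$ unless $q=2$ and $\beta=1/2$. In that case
$\alpha=4m$ and $\cE_{q,\beta}(R)=R^{-2}\log R$. \qed

\subsection{Proof of Theorem \ref{thm2}}

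Lemma \ref{lem2}, applied to $\Lambda_2$ with $n=m$ and $\beta=0$, is Landau's
bound: the exponent $m-1$ in the error term of \eqref{gauss} may be replaced by
$m-\frac{2m}{m+1}$. Making this replacement in \eqref{slice}, we get
\[
\cP(R)\lesssim R^{-\frac{4m}{m+1}}+|D_R(F)|
\lesssim R^{-\frac{4m}{m+1}}+R^{-q-\alpha}+\cE_{q,\beta}(R),
\qquad \beta=\frac{2m}\alpha .
\]
In each of its three cases, $\cE_{q,\beta}(R)\lesssim R^{-1-\beta}$. For
$\alpha\le2$ we have $1+\beta\ge1+m\ge\frac{4m}{m+1}$, so the last term can be
dropped. \qed

\begin{remark}\label{rem3}
The function $F=\int_0^1\one\{F\ge u\}\,du$ is an average of indicator functions
of centred balls of radius at most $1$. Hence the first inequality in
\eqref{reduction} also gives
\[
\cP(R)\lesssim R^{-2}+R^{-q}\sup_{0\le T\le R}
\big|\det\Lambda_1\cdot\#\{x\in\Lambda_1:|x|\le T\}-\omega_qT^q\big|.
\]
Any estimate for ellipsoids in $\R^q$ can be inserted here. Those quoted in
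\cite[\S3.3]{Mao} yield the remaining ball estimate of that paper,
\cite[Theorem 1.5]{Mao}, without its restriction $m=1$. For large $\alpha$ this
can be better than Theorem \ref{thm1}.
\end{remark}

\section{Proof of Lemmas \ref{lem1}--\ref{lem2}}\label{lemmas}

\textbf{Proof of Lemma \ref{lem1}.}
The function $\Delta^kG$ is radial, say $\Delta^kG(x)=g_k(|x|)$. By polar
coordinates and \eqref{sphere},
\[
(2\pi|\xi|)^{2k}|\widehat G(\xi)|
=\left|\int_{r-h}^{r+h}g_k(s)\,\widehat\mu(s\xi)\,s^{n-1}\,ds\right|
\lesssim_k Ah^{1-2k}r^a|\xi|^{-a}.
\]
Put $\tau=Rh$. Since $n=2a+1$, this can be rewritten as
\[
R^n|\widehat G(R\xi)|\lesssim_k A\,(r/h)^a\,\tau^n\,(\tau|\xi|)^{-a-2k}.
\]
We use this bound with $k=0$ and with one fixed $k>(n+N)/2$. Group the terms of
\eqref{poisson} according to $T/2<\tau|\xi|\le T$, where $T\in2^{\Z}$. Such a
group is empty unless $T\ge c\tau$, where $c$ is the length of a shortest
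nonzero vector of $\Lambda^*$, and then it has $O((T/\tau)^n)$ terms. Therefore
\[
R^n|D_R(G)|\lesssim A\,(r/h)^a\sum_{T\in2^{\Z},\ T\ge c\tau}
T^{n-a}\min\{1,T^{-2k}\}\lesssim A\,(r/h)^a(1+\tau)^{-N},
\]
as claimed. \qed

\bigskip\noindent
\textbf{Proof of Lemma \ref{lem2}.}
Write $s=|x|$ and $F(x)=f(s)$. We have $f(s)-1=s^\alpha u(s^\alpha)$ with $u$
smooth on $[0,1)$, and $f(s)=(1-s)^\beta v(s)$ with $v$ smooth on $(0,1]$.
Hence, for all $j\ge0$,
\begin{equation}\label{deriv}
|(f-1)^{(j)}(s)|\lesssim_j s^{\alpha-j}\ \text{ on }(0,\tfrac23],\qquad
|f^{(j)}(s)|\lesssim_j(1-s)^{\beta-j}\ \text{ on }[\tfrac13,1).
\end{equation}

\emph{Step 1: the decomposition.}
Fix a smooth $\varphi:\R\to[0,1]$ with $\varphi=1$ on $(-\infty,\frac13]$ and
$\varphi(s)+\varphi(1-s)=1$. Then $\psi(s)=\varphi(s)-\varphi(2s)$ is supported
in $[\frac16,\frac23]$. Let $h$ run over $1,\frac12,\frac14,\dots$, and let
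$\eta$ be the largest of these numbers not exceeding $R^{-2n/(n+1)}$. Thus
$\eta\le1/R$ and $R^n\eta\sim\eta^{-a}$. In the identity
$f(s)=\varphi(s)+(f(s)-1)\varphi(s)+f(s)\varphi(1-s)$, expand the last two
cutoffs as telescoping sums. This gives
\begin{equation}\label{decomp}
F=\varphi(s)+\sum_{h}U_h+\sum_{h>\eta}V_h+H,
\end{equation}
where
\[
U_h=(f(s)-1)\,\psi\Big(\frac sh\Big),\qquad
V_h=f(s)\,\psi\Big(\frac{1-s}h\Big),\qquad
H=f(s)\,\varphi\Big(\frac{1-s}\eta\Big).
\]
All terms are supported in the unit ball and $U_h=O(h^\alpha)$, so $D_R$ may be
applied term by term. The function $H$ need not be smooth, but it has a smooth
majorant:
\begin{equation}\label{major}
0\le H\le C\eta^\beta W,\qquad
W=\varphi\Big(\frac{1-s}\eta\Big)\varphi\Big(\frac{s-1}\eta\Big).
\end{equation}

\emph{Step 2: the pieces.}
Lemma \ref{lem1} applies to $\varphi(s)$, $U_h$, $V_h$ and $W$, with constants
$C_k$ independent of $h$ and $\eta$, and with its parameters $(A,r,h)$ equal to
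\[
(1,1,1),\qquad (h^\alpha,h,h),\qquad (h^\beta,1,h),\qquad (1,1,\eta),
\]
respectively. For the fixed function $\varphi(|x|)$ this is clear. For each of
the other three, with its own parameters, we have $s\ge h/6$ on the support, and
the $j$-th derivative in $s$ is $O_j(Ah^{-j})$ by \eqref{deriv} and Leibniz's
rule. As $\Delta=\partial_s^2+(n-1)s^{-1}\partial_s$ on radial functions, the
required bounds for $\Delta^k$ follow.

For $H$, we bound the sum and the integral in $D_R(H)$ separately by means of
\eqref{major}:
\[
R^n|D_R(H)|\lesssim\eta^\beta R^n\Big(|D_R(W)|+\int W\Big)
\lesssim\eta^\beta(\eta^{-a}+R^n\eta)\lesssim\eta^{\beta-a}.
\]

\emph{Step 3: summation.}
Take $N=\alpha+\beta+1$. By \eqref{decomp} and Step 2,
\begin{align*}
R^n|D_R(F)|
&\lesssim\sum_h\frac{h^\alpha}{(1+Rh)^N}
 +\sum_{h>\eta}\frac{h^{\beta-a}}{(1+Rh)^N}+\eta^{\beta-a}\\
&\lesssim R^{-\alpha}+\sum_{\eta\le h\le1/R}h^{\beta-a},
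\end{align*}
because the terms of both series decay geometrically as $h$ grows beyond $1/R$.
The last sum is $O(\eta^{\beta-a})=O(R^n\eta^{1+\beta})$ if $\beta<a$, is
$O(\log R)$ if $\beta=a$, and is $O(R^{a-\beta})$ if $\beta>a$. Dividing by
$R^n$ proves the lemma. \qed

\phantomsection\end{document}
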